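\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbf P}
\newcommand{\mean}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp fluctuations and optimal rates for the BTM]{Sharp heat kernel fluctuations and optimal homogenization rates for the one-dimensional Bouchaud trap model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact rates of convergence in the Berry--Esseen and local limit theorems for the one-dimensional Bouchaud trap model, for every tail index $\alpha>1$. When $\alpha>2$, the quenched errors satisfy laws of the iterated logarithm at scale $t^{-1/4}$, with explicit constants. When $\alpha\in(1,2]$, we find their almost-sure size up to the critical power of $\log\log t$. For the annealed law we compute the first correction to the Gaussian approximation. For $\alpha\le1$, we prove an integral test for the lower envelope of the on-diagonal heat kernel, which reveals a transition at $\alpha=1/2$.
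\end{abstract}

\maketitle

\section{Introduction}

Over long times, a random walk in a random environment may see only an average of its surroundings, or it may continue to feel their irregularities. Each alternative raises a quantitative question. In the first case, how large is the error made by averaging? In the second, how far can the heat kernel stray from its typical size?

Both cases occur in the one-dimensional Bouchaud trap model. The two questions were taken up for this model by Andres, Croydon and Kumagai \cite{ACK}, and their convergence rates were recently improved by Oishi \cite{Oi}. In this article we prove matching upper and lower bounds. Section~\ref{s:fl} describes the lower envelope of the heat kernel in the anomalous regime. Section~\ref{s:qh} gives the optimal quenched and annealed rates in the whole of the homogenization regime.

\subsection{The model}

The Bouchaud trap model (BTM) originates in the physics of aging \cite{Bou}. We adopt the setting of \cite{ACK}. Fix $\alpha>0$, and let the trap depths $\tau=(\tau_x)_{x\in\Z}$ be i.i.d.\ under $\prob$, with
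\[\prob(\tau_0\ge u)=u^{-\alpha},\qquad u\ge1.\]
Write $\nabla f(x)=f(x+1)-f(x)$ and $\Delta f(x)=\nabla f(x)-\nabla f(x-1)$. Given $\tau$, the BTM is the Markov chain $X$ on $\Z$ with generator $(2\tau_x)^{-1}\Delta$. Its quenched law is denoted by $P_x^\tau$, and its heat kernel is
\[p_t^\tau(x,y)=P_x^\tau(X_t=y)/\tau_y .\]
This kernel is symmetric, and $p^\tau_t(0,0)$ is non-increasing in $t$. The annealed law is $\mathbb P=\mean P_0^\tau$. The walk is subdiffusive for $\alpha\le1$ and satisfies a quenched invariance principle for $\alpha>1$; see \cite{BCCR,FIN}.

The letters $c,C$ denote positive deterministic constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Heat kernel fluctuations}\label{s:fl}

For $\alpha\le1$, the typical size of $p_t^\tau(0,0)$ is
\[\phi_\alpha(t)=t^{-1/(1+\alpha)}\quad(\alpha<1),\qquad \phi_1(t)=(t\log t)^{-1/2}.\]
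By \cite[Theorem~1.2]{ACK}, the quantity
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\frac{p_t^\tau(0,0)}{\phi_\alpha(t)(\log\log t)^{(1-\alpha)/(1+\alpha)}}
\end{equation}
is almost surely positive and finite. The downward fluctuations were located less precisely. For $\alpha<1$, they were shown to be of size $(\log t)^{-\theta}$ with a critical exponent somewhere in $[\frac1{1+\alpha},\frac3\alpha]$. For $\alpha=1$, they were shown to be of size $(\log\log t)^{-\theta}$ with a critical exponent in $[\frac12,3]$. The first gap also appears for the limiting diffusion \cite{CHK}.

Our first result closes both gaps. For small $\eps>0$, set
\[\Psi_\alpha(\eps)=\begin{cases}
\eps^{2\alpha}|\log\eps|^{-2\alpha/(1+\alpha)},&\text{if }\alpha\in(0,\frac12),\\
\eps|\log\eps|^{1/3},&\text{if }\alpha=\frac12,\\
\eps^{\alpha+1/2},&\text{if }\alpha\in(\frac12,1].
\end{cases}\]

\begin{theorem}[Integral test]\label{t:test}
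Suppose that $\alpha\le1$. Let $h:[1,\infty)\to(0,\infty)$ be non-increasing with $h(t)\to0$, and put
\[I(h)=\int^\infty\Psi_\alpha(h(t))\frac{dt}{t}\quad(\alpha<1),\qquad I(h)=\int^\infty\Psi_1(h(t))\frac{dt}{t\log t}\quad(\alpha=1).\]
\begin{enumerate}
\item[(i)] It $\prob$-a.s.\ holds that
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\frac{p_t^\tau(0,0)}{\phi_\alpha(t)h(t)}=\begin{cases}0,&\text{if }I(h)=\infty,\\ \infty,&\text{if }I(h)<\infty.\end{cases}
\end{equation}
\item[(ii)] In particular, take $h(t)=(\log t)^{-\theta}$ if $\alpha<1$, and $h(t)=(\log\log t)^{-\theta}$ if $\alpha=1$. Then the limit inferior is $0$ for $\theta\le\theta_c$ and $\infty$ for $\theta>\theta_c$, where
\[\theta_c=\max\Big\{\frac1{2\alpha},\frac2{2\alpha+1}\Big\}.\]
\item[(iii)] The quantity \eqref{limsup} is $\prob$-a.s.\ constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The two branches of $\theta_c$ come from different configurations. For $\alpha>\frac12$, the cheapest way to make the heat kernel small is to place one deep trap unusually close to the origin. For $\alpha<\frac12$, it is cheaper to enclose the origin between two deep traps. Parts (i) and (iii) confirm the expectation in \cite[Remark~1.3(i)]{ACK} that these limits are deterministic. We do not compute the value of \eqref{limsup}.
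\end{remark}

\subsection{Quantitative stochastic homogenization}\label{s:qh}

Now let $\alpha>1$. Put $m=\mean\tau_0$ and, when $\alpha>2$, $\sigma^2=\mathrm{Var}(\tau_0)/m^2$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. We study the errors
\[D_1(t)=\sup_{y\in\R}\big|P_0^\tau(X_{mt}\le y\sqrt t)-\Phi(y)\big|,\qquad
D_2(t)=\sup_{x\in\Z}\big|m\sqrt t\,p^\tau_{mt}(0,x)-\varphi(x/\sqrt t)\big|.\]
Their annealed versions $\bar D_1$ and $\bar D_2$ are obtained by replacing $P_0^\tau$ with $\mathbb P$ and $p^\tau$ with $\mean p^\tau$.

For $\alpha>2$, it was shown in \cite[Theorems~1.5 and~1.7]{ACK} that $D_1(t)=O(t^{-\theta})$ for $\theta<\frac{\alpha-2}{10(2\alpha-1)}$, that the local limit theorem holds on compact sets at rate $t^{-\theta/3}$, and that $\bar D_1(t)=O(t^{-1/10}(\log t)^{1/5})$. The last bound is comparable to that of Mourrat \cite{Mo} for random conductances. Using resistance forms, Oishi \cite[Section~8.3]{Oi} obtained polynomial quenched upper bounds for all $\alpha>1$, at least doubling the exponents of \cite{ACK}. That work also bounds the annealed heat kernel error for a restricted range of $\alpha$. The next two theorems identify the true rates.

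\begin{theorem}[Quenched rates]\label{t:q}
Let $j\in\{1,2\}$.
\begin{enumerate}
\item[(i)] If $\alpha>2$, then $\prob$-a.s.
\[\limsup_{t\to\infty}\frac{t^{1/4}D_j(t)}{\sqrt{\log\log t}}=c_j\sigma,\qquad\text{where}\quad c_1^2=\frac1{8\sqrt\pi},\quad c_2^2=\frac1{8\pi}\Big(\frac3e+\int_1^\infty e^{-u^2}du\Big).\]
\item[(ii)] If $\alpha\in(1,2]$, then $\prob$-a.s.
\[\limsup_{t\to\infty}\frac{t^{(\alpha-1)/(2\alpha)}D_j(t)}{(\log t)^{1/\alpha}(\log\log t)^\theta}=\begin{cases}0,&\text{if }\theta>1/\alpha,\\ \infty,&\text{if }\theta\le1/\alpha.\end{cases}\]
\end{enumerate}
\end{theorem}

To state the annealed result, put $\bar\alpha=\min\{\alpha,2\}$ and
\[\rho(n)=\begin{cases}
\dfrac{\pi\alpha m^{-\alpha}}{\sin(\pi(\alpha-1))}\,n^{1-\alpha},&\text{if }\alpha\in(1,2),\\[2mm]
\frac12n^{-1}\log n,&\text{if }\alpha=2,\\
\sigma^2n^{-1},&\text{if }\alpha>2.
\end{cases}\]
Let $\cC$ be the contour that comes in along the ray $\arg\zeta=-3\pi/4$, follows the unit circle through $1$, and leaves along $\arg\zeta=3\pi/4$. Define
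\[H_\nu(y)=\frac1{2\pi i}\int_\cC e^\zeta(2\zeta)^{\nu/2}e^{-y\sqrt{2\zeta}}\,d\zeta,\qquad y\ge0.\]
These functions are continuous and decay exponentially. Laplace inversion of the Brownian resolvent, together with $H_\nu'=-H_{\nu+1}$, gives
\begin{equation}\label{H}
H_{-2}=1-\Phi,\qquad H_{-1}=\varphi,\qquad H_0=-\varphi',\qquad H_1=\varphi''.
\end{equation}

\begin{theorem}[Annealed expansions]\label{t:a}
Suppose that $\alpha>1$. As $t\to\infty$, uniformly in $x\in\Z$ and with $y=x/\sqrt t$,
\begin{align*}
\mathbb P(X_{mt}\le x)&=\Phi\Big(\frac{x+1/2}{\sqrt t}\Big)-2^{-\bar\alpha}\rho(\sqrt t)\big(yH_{\bar\alpha-2}(|y|)+o(1)\big),\\
m\sqrt t\,\mean p^\tau_{mt}(0,x)&=\varphi(y)+2^{-\bar\alpha}\rho(\sqrt t)\big(H_{\bar\alpha-2}(|y|)+|y|H_{\bar\alpha-1}(|y|)+o(1)\big).
\end{align*}
For $\alpha\ge2$, the two profiles are $y|y|\varphi(y)$ and $|y|^3\varphi(y)$. Moreover, for large $t$,
\[\bar D_1(t)\asymp\bar D_2(t)\asymp\begin{cases}t^{-(\alpha-1)/2},&\text{if }\alpha\in(1,2),\\ t^{-1/2}\log t,&\text{if }\alpha=2,\\ t^{-1/2},&\text{if }\alpha>2.\end{cases}\]
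\end{theorem}

\begin{remark}
(i) The proof of Theorem~\ref{t:q} shows that the error at the single site $x=0$ is already of the stated order. Restricting to compact sets, as in \cite{ACK}, therefore does not improve the rate.

(ii) The proofs for $\alpha>2$ use only that the depths are i.i.d., bounded below, and of finite non-zero variance.
\end{remark}

In place of the martingale method of \cite{ACK}, we use a deterministic expansion of the resolvent (Proposition~\ref{p:exp}). Several of the ideas involved have precedents. Gaussian fluctuations at the square root of the microscopic scale are known in one-dimensional homogenization of divergence-form equations; see Bourgeat and Piatnitski \cite{BP} and Gu \cite{Gu}. Low-frequency expansions of averaged Green functions of random chains were derived in the physics literature by Denteneer and Ernst \cite{DE} and by Nieuwenhuizen and Ernst \cite{NE}, and Theorem~\ref{t:a} is a rigorous space-time counterpart of such expansions. Our a priori bound uses the exponential weights of Combes and Thomas \cite{CT}, and the annealed argument follows Lindeberg's replacement scheme.

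\subsection{Organisation of the article}
Section~\ref{s:vol} collects estimates on sums of trap depths. Section~\ref{s:hk} contains deterministic bounds on the resolvent and the heat kernel, followed by the proof of Theorem~\ref{t:test}. Theorems~\ref{t:q} and~\ref{t:a} are proved in Section~\ref{s:hom}.

\section{Volume estimates}\label{s:vol}

For $A\subset\R$, write $\tau(A)=\sum_{x\in A\cap\Z}\tau_x$, and let $V(j)=\tau([-j,j])$. For $n\ge2$, put $v(n)=n^{1/\alpha}$ if $\alpha<1$ and $v(n)=n\log n$ if $\alpha=1$. Note that $\phi_\alpha(nv(n))\asymp1/v(n)$.

\begin{lemma}\label{l:tail}
\begin{enumerate}
\item[(i)] If $\alpha<1$, then $\prob(\tau([1,j])\ge u)\le Cju^{-\alpha}$ for all $j\ge1$ and $u>0$. If $\alpha=1$, there is a constant $A$ such that the same bound holds whenever $j\le11n$ and $u\ge Av(n)$. In both cases there is a constant $C_0$ such that $\prob(\tau([1,2n])\le C_0v(n))\ge\frac12$.
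\item[(ii)] If $\alpha=1$, then $\prob(\tau([1,n])\le v(n)/2)\le C(\log n)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume $u\ge1$, and the event is unchanged if each depth is replaced by $\tau_x\wedge u$. For $\alpha<1$, this variable has mean at most $Cu^{1-\alpha}$, and Markov's inequality applies. For $\alpha=1$, it has mean $1+\log u$ and variance at most $2u$. If $A$ is large, then $j(1+\log u)\le u/2$, and Chebyshev's inequality gives the bound $8j/u$. For (ii), truncate at $n$ and apply Chebyshev's inequality again.
\end{proof}

When $\alpha>1$, let $\xi_z=\tau_z/m-1$. Define $S:\Z\to\R$ by $S(0)=0$ and $S(z)-S(z-1)=\xi_z$, and extend it to $\R$ by $S(u)=S(\lfloor u\rfloor)$. The distance from the homogeneous environment at scale $L\ge1$ will be measured by
\begin{equation}\label{delta}
\delta(L)=\sup_{z\in\Z}\frac{|S(z)|}{L+|z|}.
\end{equation}
This is non-increasing in $L$, and $\delta(L)\le(n/L)\delta(n)$ for $L\le n$. Set $\chi_\theta(n)=(n\log n)^{1/\alpha}(\log\log n)^\theta$.

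\begin{lemma}\label{l:lil}
\begin{enumerate}
\item[(i)] If $\alpha>1$, then $\mean\delta(1)<\infty$ and $\mean\delta(L)\to0$ as $L\to\infty$.
\item[(ii)] If $\alpha\in(1,2]$ and $\theta>1/\alpha$, then $\delta(n)=o(\chi_\theta(n)/n)$, $\prob$-a.s.
\item[(iii)] Let $\alpha>2$ and $W_n(u)=S(nu)/\sqrt{2\sigma^2n\log\log n}$. Then, $\prob$-a.s., as $n\to\infty$ the functions $W_n$ are relatively compact in the norm $\|f\|_*=\sup_{u\in\R}|f(u)|/(1+|u|)$. Their limit set is
\[\mathcal S=\Big\{f\text{ absolutely continuous}:\ f(0)=0,\ \int_\R f'(u)^2du\le1\Big\}.\]
In particular, $\delta(n)^2=O(n^{-1}\log\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each half-line, $S(z)/z$ is a reverse martingale bounded in $L^p$ for $p\in(1,\alpha)$. Doob's inequality, the strong law and dominated convergence give (i).

For (ii), we use that $S(z)=o(\chi_\theta(|z|))$ a.s.\ when $\theta>1/\alpha$. This classical fact is contained in \cite[Theorem~2.1(iii),(iv)]{ACK}; see also \cite{EL,Pr}. The claim follows because $\chi_\theta(n)$ is eventually increasing and $\chi_\theta(n)/n$ is eventually decreasing.

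For uniform convergence on compact intervals, (iii) is Strassen's theorem \cite{St}: apply his almost-sure invariance principle on each half-line, and his functional law to the resulting planar Brownian motion. The Hartman--Wintner law shows that $|W_n(u)|\le C|u|^{2/3}$ for all $|u|\ge1$ once $n$ is large. This extends the statement to $\|\cdot\|_*$.
\end{proof}

\section{Heat kernel estimates}\label{s:hk}

\subsection{Resolvent bounds}

In this subsection $\omega\in[\omega_*,\infty)^\Z$ is an arbitrary environment, and constants depend only on $\omega_*>0$. Let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}$. We will use that
\begin{equation}\label{sector}
|\lambda a+b|\ge c(|\lambda|a+b),\qquad\lambda\in\Sigma,\ a,b\ge0.
\end{equation}
By the spectral theorem, $p_t^\omega(x,y)=\int_{[0,\infty)}e^{-\mu t}\nu_{xy}(d\mu)$, where $\nu_{xy}$ has total variation at most $1/\omega_*$ and $\nu_{xx}\ge0$. For $\lambda\in\Sigma$, the resolvent kernel $G_\lambda^\omega(x,y)=\int(\lambda+\mu)^{-1}\nu_{xy}(d\mu)$ is symmetric, belongs to $\ell^2(\omega)$ in each variable, and satisfies
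\begin{equation}\label{res}
(\lambda\omega-\tfrac12\Delta)G^\omega_\lambda(x,\cdot)=\one_x,\qquad|G^\omega_\lambda(x,y)|\le C/|\lambda|,\qquad\lambda G^\omega_\lambda(x,x)\in\Sigma .
\end{equation}
Cauchy's formula gives
\begin{equation}\label{inv}
p^\omega_t(x,y)=\frac1{2\pi i}\int_\cC e^\zeta G^\omega_{\zeta/t}(x,y)\frac{d\zeta}t,\qquad
\int_0^tp^\omega_s(x,y)\,ds=\frac1{2\pi i}\int_\cC e^\zeta G^\omega_{\zeta/t}(x,y)\frac{d\zeta}\zeta.
\end{equation}
Testing the equation for one environment against the kernel of another gives
\begin{equation}\label{resid}
G^\omega_\lambda(x,y)-G^{\omega'}_\lambda(x,y)=\lambda\sum_zG^\omega_\lambda(x,z)(\omega_z'-\omega_z)G^{\omega'}_\lambda(z,y).
\end{equation}
For $|\lambda|\le1$, we write $L=|\lambda|^{-1/2}$ and
\[[f](z)=|f(z)|/L+|\nabla f(z)|,\qquad\|f\|_\gamma=\sum_ze^{\gamma|z|/L}[f](z).\]
Summing $|\nabla f|$ outwards from $z$ shows that $e^{\gamma|z|/L}|f(z)|\le\|f\|_\gamma$ for $\gamma>0$.

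\begin{lemma}\label{l:ct}
There is a $\gamma_0>0$ such that, for $\lambda\in\Sigma$ with $|\lambda|\le1$,
\[\|G^\omega_\lambda(0,\cdot)\|_{\gamma_0}\le CL,\qquad|G^\omega_\lambda(x,y)|\le CLe^{-\gamma_0|x-y|/L}.\]
If $\omega,\omega'\ge\omega_*$, then $|p^\omega_t(0,0)-p_t^{\omega'}(0,0)|\le Ct^{-1}\sum_z|\omega_z-\omega_z'|$.
\end{lemma}

\begin{proof}
Let $f=G^\omega_\lambda(0,\cdot)$, $w(z)=\exp(2\gamma_0(|z|\wedge N)/L)$ and $F=wf$. Testing \eqref{res} against $w\bar F$ gives
\[\lambda\sum\omega|F|^2+\frac12\sum\nabla(F/w)\,\nabla(w\bar F)=\bar F(0).\]
With $s=w(z+1)/w(z)=1+O(\gamma_0/L)$, the second summand at $z$ equals
\[|\nabla F|^2+(2-s-s^{-1})|F|^2+(1-s^{-1})\bar F\,\nabla F+(1-s)F\,\nabla\bar F.\]
Put $Q=\sum(|\nabla F|^2+L^{-2}|F|^2)$. The last three terms sum to $O(\gamma_0Q)$. For small $\gamma_0$, \eqref{sector} therefore gives $Q\le C|F(0)|$. Since $|F(0)|^2\le2\|F\|_2\|\nabla F\|_2\le LQ$, we obtain $Q\le CL$. Letting $N\to\infty$ yields $\sum_ze^{4\gamma_0|z|/L}[f](z)^2\le CL$. The Cauchy--Schwarz inequality gives the first bound, and the second follows by translation.

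By these bounds, \eqref{res} and \eqref{resid}, we have $|G^\omega_\lambda-G^{\omega'}_\lambda|\le C\sum_z|\omega_z-\omega'_z|$ for all $\lambda\in\Sigma$. The last claim now follows from \eqref{inv}.
\end{proof}

\subsection{Lower bounds}

For the rest of this section $\alpha\le1$, and we drop the superscript $\tau$. Let $a,b\ge1$ be integers, and let $T$ be the exit time from $I=(-a,b)$. Starting from $x$, the expected time spent at $y$ before $T$ is $g_I(x,y)\tau_y$, where $g_I$ is symmetric and
\[g_I(x,y)=\frac{2(x+a)(b-y)}{a+b},\qquad-a\le x\le y\le b.\]
The next lemma refines the standard exit-time argument (see \cite[Proposition~3.1]{ACK}) by conditioning on the side through which the walk leaves.

\begin{lemma}\label{l:low}
Let $N=b^{-2}\sum_{y\in I}(b-y)^2\tau_y$.
\begin{enumerate}
\item[(i)] If $t\le\sum_{-a<y\le0}g_I(y,y)\tau_y$, then $p_t(0,0)\ge1/(64N)$.
\item[(ii)] For $-a<y\le0$ and $t>0$, we have $p_t(0,0)\ge N^{-1}\exp(-t/(g_I(y,y)\tau_y))$.
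\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the law $P_0$ conditioned on $X_T=-a$. This is the Doob transform by the harmonic function $b-y$. By Cauchy--Schwarz,
\[Q(T>t/2)\le\sum_{y\in I}p_{t/2}(0,y)\frac{b-y}b\tau_y\le\sqrt{Np_t(0,0)}.\]
Under $Q$, every $y\in(-a,0]$ is visited. The transform does not change the Green function on the diagonal, so the total time $\Theta_y$ spent at $y$ is exponential with mean $g_I(y,y)\tau_y$. Since $T\ge\Theta_y$, this proves (ii). By Minkowski's inequality, the second moment of $\Theta=\sum_{-a<y\le0}\Theta_y$ is at most twice its squared mean. In case (i), the Paley--Zygmund inequality then gives $Q(\Theta>t/2)\ge1/8$.
\end{proof}

Given $t>0$, define a two-sided and a one-sided scale by
\[r=\min\{j\ge1:jV(j)\ge2t\},\qquad R=\min\Big\{j\ge1:\sum_{y=1}^jy\tau_{-y}\ge2t\Big\}.\]
Then $r\le R$, and $R$ depends only on the depths at negative sites.

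\begin{lemma}\label{l:scales}
Let $M=1/p_t(0,0)$. Then $M\le256V(2r)$. If $r\ge2$, then also
\begin{align}
Mr^2&\le C\big(Rt+R^2\tau([-2R,-R])\big),\label{b}\\
Mr^2&\le CRt\exp\big(t/(y\tau_{-y})\big),\qquad1\le y\le R/2.\label{c}
\end{align}
\end{lemma}

\begin{proof}
For the first claim we may assume, by reflection, that $r\tau([-r,0])\ge t$. Take $I=(-2r,2r)$. Then $g_I(y,y)\ge r$ for $|y|\le r$ and $N\le4V(2r)$, so Lemma~\ref{l:low}(i) applies.

If $r\ge2$, then $rV(r-1)\le4t$. Hence
\begin{equation}\label{weighted}
\sum_{-R<z<r}(r-z)^2\tau_z\le4r^2V(r-1)+4R\sum_{r\le y<R}y\tau_{-y}\le24Rt.
\end{equation}
For $I=(-2R,r)$, we have $g_I(-y,-y)\ge2y/3$ when $1\le y\le R$. Thus Lemma~\ref{l:low}(i) and \eqref{weighted} give \eqref{b}. For $I=(-2y,r)$, we have $g_I(-y,-y)\ge y$. Thus Lemma~\ref{l:low}(ii) and \eqref{weighted} give \eqref{c}.
\end{proof}

From now on, write $\beta=\alpha/(1+\alpha)$.

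\begin{prop}\label{p:tail}
There is a $J_0$ such that, if $n=2^k$ and $\eps=4^{-J}$ with integers $J_0\le J\le k$, then
\[\prob\Big(p_{nv(n)}(0,0)\le\frac\eps{v(n)}\Big)\le\begin{cases}C\Psi_\alpha(\eps),&\text{if }\alpha<1,\\ C\big(k^{-1}\Psi_1(\eps)+k^{-2}\big),&\text{if }\alpha=1.\end{cases}\]
\end{prop}

\begin{proof}
\emph{Step 1.} Put $t=nv(n)$, $u=v(n)/(512\eps)$ and $r_j=2^{j-J}n$. On the event in question, $V(2r)\ge2u$ by Lemma~\ref{l:scales}. By reflection symmetry, it suffices to bound the probability of
\[E=\{M\ge v(n)/\eps,\ \tau([0,2r])\ge u\}.\]
Fix a large constant $j_0$, and then a large $J_0$. By Lemma~\ref{l:tail}(i),
\begin{equation}\label{first}
\prob(E,\ r\le r_{j_0})\le Cr_{j_0}u^{-\alpha}\le C\eps^{\alpha+1/2}nv(n)^{-\alpha}.
\end{equation}
Suppose instead that $E$ occurs and $r>r_j$ for some $j\ge j_0$. Then $Mr^2\ge4^jnt$. If also $R\le2^jn$, then \eqref{b} and \eqref{c} give
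\begin{equation}\label{left}
\tau([-2R,-R])\ge c\,4^j(n/R)^2v(n),\qquad y\tau_{-y}\le2t/j\quad\text{for }1\le y\le R/2,
\end{equation}
with $c$ independent of $j_0$.

\emph{Step 2: $\alpha=1$.} If $R>5n$, then $\tau([-5n,-4n))\le v(n)/2$. By Lemma~\ref{l:tail}(ii), this has probability at most $Ck^{-2}$. On $E\cap\{r>r_{j_0},R\le5n\}$, the first bound in \eqref{left} with $j=j_0$ gives $\tau([-10n,-1])\ge Av(n)$, and we also have $\tau([0,10n])\ge u\ge Av(n)$. These two events are independent, and each has probability at most $C/k$. Together with \eqref{first}, this proves the claim.

\emph{Step 3: $\alpha<1$.} Let $E_j$ be the event that either $R>2^jn$, or $R>r_j$ and \eqref{left} holds. It depends only on the negative sites. On $E\cap\{r_j<r\le r_{j+1}\}$, both $E_j$ and $\{\tau([0,2r_{j+1}])\ge u\}$ occur. By independence and Lemma~\ref{l:tail}(i),
\begin{equation}\label{sumj}
\prob(E)\le C\eps^{\alpha+1/2}\Big(1+\sum_{j\ge j_0}2^j\prob(E_j)\Big).
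\end{equation}
If $R>2^jn$, then $\tau_{-y}<2v(n)$ for all $n<y\le2^jn$, which has probability at most $\exp(-c2^j)$. Otherwise $R\in(sn,2sn]$ for some $s\ge2^{j-J}$ that is an integer power of $2$. In this case \eqref{left} implies
\[\tau([-4sn,-sn))\ge c\,4^js^{-2}v(n),\qquad\tau_{-y}\le\frac{8v(n)}{sj}\quad\text{for }\frac{sn}4<y\le\frac{sn}2.\]
These two events are independent. Their probabilities are at most $C4^{-\alpha j}s^{1+2\alpha}$ and $\exp(-c(sj^\beta)^{1+\alpha})$, respectively. Summing over $s$ gives
\[\sum_{j\ge j_0}2^j\prob(E_j)\le C+C\sum_{j\ge1}2^{(1-2\alpha)j}j^{-(1+2\alpha)\beta}\min\{1,2^{J-j}j^{-\beta}\}.\]
The right-hand side is bounded if $\alpha>\frac12$, and is $O(J^{1/3})$ if $\alpha=\frac12$. If $\alpha<\frac12$, split the sum at $j=\lfloor J-\beta\log_2J\rfloor$. Each part is at most a constant times its term at the splitting point, which gives $O(2^{(1-2\alpha)J}J^{-2\beta})$. In all three cases, \eqref{sumj} is at most $C\Psi_\alpha(\eps)$.
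\end{proof}

\subsection{Upper bounds and the integral test}

\begin{lemma}\label{l:up}
Let $1\le b\le a$ be integers, and let $W\ge\tau((-a,b))$. For $t\ge aW$,
\[p_t(0,0)\le\frac1{\tau_b}+\frac{b^2}{a^2}\min\Big\{\frac{20}W,\ \frac1{\tau_{-a}}+\frac{60}We^{-t/(aW)}\Big\}.\]
\end{lemma}

\begin{proof}
Let $p^b$ be the heat kernel of the walk killed at the hitting time $T_b$ of $b$, and let $p^I$ be that of the walk killed on leaving $I=(-a,b)$. We have $P_0(X_T=-a)\le b/a$. By symmetry, $p_s(b,0)\le1/\tau_b$ and $p_s^b(-a,0)\le b/(a\tau_{-a})$ for all $s$. The strong Markov property then gives
\begin{equation}\label{kill}
p_t(0,0)\le p_t^b(0,0)+\frac1{\tau_b},\qquad p_t^b(0,0)\le p_t^I(0,0)+\frac{b^2}{a^2\tau_{-a}}.
\end{equation}
Put $t_0=aW$. Since $E_0T\le2bW$, we have $P_0(T_b>t_0/2)\le b/a+2E_0T/t_0\le5b/a$. The function $p^b_s(0,0)$ is non-increasing in $s$, and $\int_0^\infty p_s^b(x,0)\,ds\le2b$ for all $x<b$. Therefore
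\[\frac{t_0}2\,p_{t_0}^b(0,0)\le\int_{t_0/2}^\infty p_s^b(0,0)\,ds\le2b\,P_0(T_b>t_0/2),\]
and so $p_t^b(0,0)\le20b^2/(a^2W)$ for $t\ge t_0$. Finally, the Green operator of $I$ has trace $\sum_yg_I(y,y)\tau_y\le t_0$, so the principal Dirichlet eigenvalue is at least $1/t_0$. Hence $p_t^I(0,0)\le e^{1-t/t_0}p^b_{t_0}(0,0)$. Inserting these bounds into \eqref{kill} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:test}]
Let $w_k=1$ if $\alpha<1$ and $w_k=1/k$ if $\alpha=1$. By monotonicity, for any fixed integer $d\ge1$, $I(h)$ is finite if and only if $\sum_kw_k\Psi_\alpha(h(2^{dk}))$ is finite. Multiplying $h$ by a constant does not affect this. For (i), it is thus enough to show that the limit inferior is at least $c$ when $I(h)<\infty$ and at most $C$ when $I(h)=\infty$, with $c,C$ depending only on $\alpha$.

\emph{Step 1: $I(h)<\infty$.} Let $J_k$ be the largest integer with $J_k\le k$ and $4^{-J_k}\ge h(2^{k-1})$. Then $\sum_kw_k\Psi_\alpha(4^{-J_k})<\infty$. Put $t_k=2^kv(2^k)$. By Proposition~\ref{p:tail} and the Borel--Cantelli lemma, for all large $k$ and $t\in[t_{k-1},t_k]$,
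\[p_t(0,0)\ge p_{t_k}(0,0)\ge4^{-J_k}/v(2^k)\ge c\,\phi_\alpha(t)h(t).\]

\emph{Step 2: $I(h)=\infty$ and $\alpha<1$.} Fix an integer $d>2+2/\alpha$, and now let $J_k$ be the smallest integer with $4^{-J_k}\le h(2^{dk})$. We retain only those large $k$ with $J_k\le k$. The sum of $w_k\Psi_\alpha(4^{-J_k})$ over these $k$ still diverges. For such a $k$, write $J=J_k$, and for $1\le j\le J$ put
\[n=2^{k+j},\qquad\ell=1+J-j,\qquad U=\ell^{1/(1+\alpha)}v(n).\]
Let $B^+_{k,j}$ be the event that some site of $(2^{k-1},2^k]$ has depth at least $4^JU$. Let $B^-_{k,j}$ be the event that some site of $[-n,-n/2)$ has depth at least $4^{J-j}U$. Then
\[\prob(B^+_{k,j})\asymp2^{-j}4^{-\alpha J}\ell^{-\beta},\qquad\prob(B^-_{k,j})\asymp4^{-\alpha(J-j)}\ell^{-\beta}.\]
Their intersection $B_{k,j}$ therefore satisfies
\[\sum_{j=1}^J\prob(B_{k,j})\asymp4^{-2\alpha J}\sum_{j=1}^J2^{(2\alpha-1)j}(1+J-j)^{-2\beta}\asymp\Psi_\alpha(4^{-J}).\]
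On $B_{k,j}$, let $b$ and $-a$ be the qualifying sites closest to the origin. Put $W=C_0v(n)$ and $A_{k,j}=B_{k,j}\cap\{\tau((-a,b))\le W\}$. Given $B_{k,j}$, $a$ and $b$, the depths in $(-a,b)$ are independent. Each has either its original law or that law conditioned to lie below a threshold. Hence $\prob(A_{k,j})\ge\frac12\prob(B_{k,j})$ by Lemma~\ref{l:tail}(i).

On $A_{k,j}$, apply Lemma~\ref{l:up} at time $t=2\ell nW$. We have $\phi_\alpha(t)\asymp1/U$ and $2^k\le t\le2^{dk}$. Since $b/a\le2^{1-j}$ and $e^2>4$,
\begin{equation}\label{small}
p_t(0,0)\le C\,\frac{4^{-J}}U+C\,\frac{4^{-j}e^{-2\ell}}{v(n)}\le C\,\frac{4^{-J}}U\le C\phi_\alpha(t)h(t).
\end{equation}

It remains to control correlations. The events $B_{k,j}$ and $B_{k',j'}$ are independent unless $k'=k$ or $k'+j'=k+j$. For $(k',j')\ne(k,j)$, the probability of their intersection is at most $\prob(B_{k,j})\prob(B^-_{k,j'})$ in the first case, and at most $\prob(B_{k,j})\prob(B^+_{k',j'})\le C2^{-j'}\prob(B_{k,j})$ in the second. In either case, the sum over $j'$ is at most $C\prob(B_{k,j})$. Let $Z_N$ count the events $A_{k,j}$ with $k\le N$ that occur, and let $s_N=\sum_{k\le N}\sum_j\prob(B_{k,j})$. We have shown that
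\[s_N\to\infty,\qquad\mean Z_N\ge s_N/2,\qquad\mean Z_N^2\le s_N^2+Cs_N.\]
By the Kochen--Stone lemma \cite{KS}, infinitely many of the events occur with probability at least $\limsup_N(\mean Z_N)^2/\mean Z_N^2\ge1/4$. So the limit inferior in \eqref{liminf} is at most $C$ with positive probability.

\emph{Step 3: $I(h)=\infty$ and $\alpha=1$.} Choose $d$, $k$ and $J$ as in Step~2, and put $a=n=2^{k+J}$ and $W=C_0v(n)$. Let $B_k$ be the event that some site of $(2^{k-1},2^k]$ has depth at least $4^Jv(n)$, and let $b$ be the first such site. The $B_k$ are independent, and $\prob(B_k)\asymp8^{-J}/k=w_k\Psi_1(4^{-J})$. As before, $A_k=B_k\cap\{\tau((-a,b))\le W\}$ has probability at least $\frac12\prob(B_k)$. On $A_k$, Lemma~\ref{l:up} at time $t=nW$ gives $p_t(0,0)\le C4^{-J}/v(n)\le C\phi_1(t)h(t)$. The Kochen--Stone lemma yields the same conclusion as in Step~2.

\emph{Step 4.} Let $h_0(t)=t^{-\alpha/4}$. By Step~1, the limit inferior for $h_0$ is a.s.\ infinite, so the limits inferior for $h$ and $h\vee h_0$ agree a.s. By Lemma~\ref{l:ct}, changing finitely many depths changes $p_t(0,0)$ by $O(1/t)=o(\phi_\alpha(t)h_0(t))$. The limit inferior for $h\vee h_0$ is thus a.s.\ constant, by Kolmogorov's zero-one law. This completes the proof of (i), and the same argument proves (iii).

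For (ii), the power of $\eps$ in $\Psi_\alpha$ is $1/\theta_c$. The integral diverges at $\theta=\theta_c$ because the power of $|\log\eps|$ in $\Psi_\alpha$ exceeds $-1$.
\end{proof}

\section{Quantitative homogenization for $\alpha>1$}\label{s:hom}

We work with the environment $\omega=\tau/m=1+\xi$, which is bounded below by $\omega_*=1/m$. Then $p_t^\omega=mp^\tau_{mt}$ and $P_0^\omega(X_t\le x)=P_0^\tau(X_{mt}\le x)$. Throughout, $n=\sqrt t$ is a large real number, and we use the convention $\sgn(0)=1$.

\subsection{A deterministic expansion}

For $y,u\in\R$, define
\[k_1(y,u)=\tfrac12\sgn(y-u)\,\varphi(|u|+|y-u|),\qquad k_2(y,u)=\tfrac12\varphi'(|u|+|y-u|),\]
and set
\[\Lambda_j(n,y)=\frac1n\sum_{z\in\Z}\xi_z\,k_j(y,z/n).\]

\begin{prop}\label{p:exp}
Let $\omega=1+\xi\ge\omega_*$ be any environment for which the quantity $\delta$ in \eqref{delta} is finite. For $n\ge n_0$, $x\in\Z$ and $y=x/n$,
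\[\big|P_0^\omega(X_{n^2}\le x)-\Phi(y)-\Lambda_1(n,y)\big|+\big|np^\omega_{n^2}(0,x)-\varphi(y)-\Lambda_2(n,y)\big|\le C\big(\delta(n)^2+n^{-1}\big).\]
The constants $n_0$ and $C$ depend only on $\omega_*$.
\end{prop}

We first compare $G=G^\omega_\lambda(0,\cdot)$ with the kernel $\bar G=G_\lambda^1(0,\cdot)$ of the homogeneous environment. By \eqref{resid},
\begin{equation}\label{born}
G=\bar G-\cT G=\bar G-\cT\bar G+\cT^2G,\qquad\text{where}\quad\cT f(x)=\lambda\sum_z\bar G(x-z)\xi_zf(z).
\end{equation}

\begin{lemma}\label{l:born}
For $\lambda\in\Sigma$ with $|\lambda|\le1$,
\[\sup_x\,[G-\bar G](x)\le C\delta(L),\qquad\sup_x\,[G-\bar G+\cT\bar G](x)\le C\delta(L)^2.\]
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,\gamma_0]$, and let $H$ be either $\bar G/L$ or $\nabla\bar G$. Lemma~\ref{l:ct} and the equation $\Delta\bar G=2\lambda\bar G-2\cdot\one_0$ give
\[\sup_ze^{\gamma|z|/L}|H(z)|+\sum_ze^{\gamma|z|/L}|\nabla H(z)|\le C.\]
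Summation by parts shows that, if $\|f\|_\gamma<\infty$,
\[\Big|\sum_zH(x-z)\xi_zf(z)\Big|\le\sum_z|S(z)|\big(|H(x-z-1)||\nabla f(z)|+|\nabla H(x-z-1)||f(z)|\big).\]
Since $|S(z)|\le\delta(L)(L+|z|)$, we have
\[e^{\gamma|x|/(2L)}|S(z)|\le C\delta(L)L\,e^{\gamma|x-z-1|/L}e^{\gamma|z|/L}.\]
Combining these bounds with $\sup_ze^{\gamma|z|/L}|f(z)|\le\|f\|_\gamma$ and $|\lambda|=L^{-2}$, we obtain
\[[\cT f](x)\le C\delta(L)L^{-1}e^{-\gamma|x|/(2L)}\|f\|_\gamma,\qquad\|\cT f\|_{\gamma/4}\le C\delta(L)\|f\|_\gamma.\]
Apply this to $f=G$ with $\gamma=\gamma_0$, using $\|G\|_{\gamma_0}\le CL$, and then to $f=\cT G$ with $\gamma=\gamma_0/4$. The result follows from \eqref{born}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exp}]
\emph{Step 1: contour integrals.} The forward equation gives $\partial_tP_0^\omega(X_t\le x)=\frac12\nabla p_t^\omega(0,\cdot)(x)$. For $\zeta\in\cC$, put
\[\lambda=\zeta/n^2,\qquad\cD_1f=\nabla f/(2\zeta),\qquad\cD_2f=f/n.\]
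Then \eqref{inv} becomes
\begin{equation}\label{contour}
\frac1{2\pi i}\int_\cC e^\zeta\,\cD_jG(x)\,d\zeta=\begin{cases}P_0^\omega(X_{n^2}\le x)-\one_{\{x\ge0\}},&\text{if }j=1,\\ np_{n^2}^\omega(0,x),&\text{if }j=2.\end{cases}
\end{equation}
Fix a small constant $\lambda_0\in(0,1]$. By \eqref{res}, the part of $\cC$ where $|\lambda|>\lambda_0$ contributes $O(e^{-cn^2})$. The same holds for the explicit integrands below, with an extra factor $1+\delta(n)$ in Step~3. We therefore assume $|\lambda|\le\lambda_0$.

Since $|\zeta|\ge1$, we have $L\le n$, $|\cD_jf|\le[f]$ and $\delta(L)\le|\zeta|^{1/2}\delta(n)$. By Lemma~\ref{l:born}, replacing $G$ with $\bar G-\cT\bar G$ in \eqref{contour} costs $O(\delta(n)^2)$.

\emph{Step 2: the homogeneous term.} Let $\kappa=\sqrt{2\lambda}$ and $q=2\operatorname{arsinh}(\kappa/2)$. Then $\cosh q=1+\lambda$, $q=\kappa+O(L^{-3})$ and $\operatorname{Re}q,\operatorname{Re}\kappa\ge c/L$. In particular,
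\begin{equation}\label{qk}
|e^{-qs}-e^{-\kappa s}|\le CL^{-2}e^{-cs/L},\qquad s\ge0.
\end{equation}
Solving \eqref{res} for $\omega\equiv1$ gives
\[\bar G(x)=\frac{e^{-q|x|}}{\sinh q},\qquad\nabla\bar G(x)=-\sgn(x)\frac{e^{-q|x+1/2|}}{\cosh(q/2)}.\]
With $K=n\kappa=\sqrt{2\zeta}$, it follows that
\[\cD_1\bar G(x)=-\sgn(x)K^{-2}e^{-K|x+1/2|/n}+O(|\zeta|n^{-2}),\qquad\cD_2\bar G(x)=K^{-1}e^{-K|y|}+O(|\zeta|n^{-2}).\]
Integrating and using \eqref{H}, we find that, uniformly in $x$,
\begin{equation}\label{srw}
P_0^1(X_{n^2}\le x)=\Phi\Big(\frac{x+1/2}n\Big)+O(n^{-2}),\qquad np^1_{n^2}(0,x)=\varphi(y)+O(n^{-2}).
\end{equation}

\emph{Step 3: the linear term.} Write $s_z=|z|+|x-z|$. Since $\sinh^2q=\lambda(2+\lambda)$,
\[\cT\bar G(x)=\frac1{2+\lambda}\sum_z\xi_ze^{-qs_z}.\]
Increasing $x$ by one changes $s_z$ by $\sgn(x-z)$. Also $|\xi_z|\le\xi_z+2$, so summation by parts gives $\sum_z|\xi_z|e^{-c|z|/n}\le Cn(1+\delta(n))$. Together with \eqref{qk}, these facts show that, up to errors of order $|\zeta|(1+\delta(n))/n$,
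\[-\cD_1\cT\bar G(x)=\frac1{2n}\sum_z\xi_z\sgn(x-z)K^{-1}e^{-Ks_z/n},\qquad-\cD_2\cT\bar G(x)=-\frac1{2n}\sum_z\xi_ze^{-Ks_z/n}.\]
By \eqref{H}, the contour integrals of the right-hand sides are $\Lambda_1(n,y)$ and $\Lambda_2(n,y)$. Since $\delta(n)/n\le\delta(n)^2+n^{-2}$, the proof is complete.
\end{proof}

\subsection{Quenched rates}

\begin{proof}[Proof of Theorem~\ref{t:q}]
Passing from real to integer arguments changes $D_1$ by $O(1/n)$. Hence Proposition~\ref{p:exp} gives
\begin{equation}\label{red}
D_j(n^2)=\sup_{y\in n^{-1}\Z}|\Lambda_j(n,y)|+O\big(\delta(n)^2+n^{-1}\big).
\end{equation}
The function $k_j(y,\cdot)$ is left-continuous, and its Stieltjes measure satisfies
\[\sup_y\int(1+|u|)\,|k_j(y,du)|<\infty.\]
Thus $\mathcal K_jf(y)=-\int f(u)\,k_j(y,du)$ satisfies $\|\mathcal K_jf\|_\infty\le C\|f\|_*$. Summation by parts gives $\Lambda_j(n,\cdot)=n^{-1}\mathcal K_j[S(n\,\cdot)]$. In particular, $|\Lambda_j(n,y)|\le C\delta(n)$.

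(i) By Lemma~\ref{l:lil}(iii), the remainder in \eqref{red} is negligible. For $f\in\mathcal S$, we have $\mathcal K_jf(y)=\int f'(u)k_j(y,u)\,du$, which is continuous in $y$. The same lemma therefore gives, $\prob$-a.s.,
\[\limsup_{n\to\infty}\frac{\sqrt n\,D_j(n^2)}{\sqrt{2\sigma^2\log\log n}}=\sup_{f\in\mathcal S}\|\mathcal K_jf\|_\infty=\sup_y\|k_j(y,\cdot)\|_{L^2(\R)}.\]
With $f_1=\varphi$ and $f_2=\varphi'$, direct integration shows that
\[4\|k_j(y,\cdot)\|_{L^2(\R)}^2=|y|f_j(y)^2+\int_{|y|}^\infty f_j(u)^2du.\]
For $y>0$, the derivative of this expression is $2yf_j(y)f_j'(y)$. So the maximum is attained at $y=0$ if $j=1$, and at $|y|=1$ if $j=2$. In each case the maximum equals $2c_j^2$, which proves (i).

(ii) By Lemma~\ref{l:lil}(ii), the remainder in \eqref{red} is $o(\chi_\theta(n)/n)$ for every $\theta$. For $\theta>1/\alpha$, the main term is $o(\chi_\theta(n)/n)$ as well. This proves the first case.

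Now let $\theta\le1/\alpha$. It suffices to show that
\[Z=\sup_{n\in\mathbb N,\,n\ge16}\frac{n|\Lambda_j(n,0)|}{\chi_\theta(n)}\]
is a.s.\ infinite. Since $\{Z=\infty\}$ is a tail event, we need only show that it has positive probability. Let $\xi'$ be an independent copy of $\xi$, with corresponding supremum $Z'$. L\'evy's inequality \cite[Proposition~2.3]{LT} states that $\prob(\sup_z\|Y_z\|>s)\le2\prob(\|\sum_zY_z\|>s)$ for an a.s.\ convergent series of independent symmetric random vectors. We apply it, in the maximum norm, to
\[Y_z=(\xi_z-\xi_z')\big(k_j(0,z/n)/\chi_\theta(n)\big)_{16\le n\le N}.\]
Considering the coordinate $n=z$ and letting $N\to\infty$ gives
\[\prob\Big(\sup_{z\ge16}\frac{|k_j(0,1)|\,|\xi_z-\xi_z'|}{\chi_\theta(z)}>s\Big)\le2\prob(Z+Z'>s).\]
Here $k_j(0,1)\ne0$ and $\sum_z\chi_\theta(z)^{-\alpha}=\infty$. By the second Borel--Cantelli lemma, the left-hand side equals $1$ for every $s$. Hence $\prob(Z=\infty)>0$.
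\end{proof}

\subsection{Annealed expansions}

For $w\in\Sigma$ with $|w|\le1/2$, we have $|1+\xi_0w|\ge c(1+|\xi_0w|)$, by \eqref{sector} and $\xi_0\ge-1$. Since $\mean\xi_0=0$, we may define
\[\psi(w)=-\mean\Big[\frac{\xi_0}{1+\xi_0w}\Big]=\mean\Big[\frac{\xi_0^2w}{1+\xi_0w}\Big].\]

\begin{lemma}\label{l:psi}
For $n\ge2$, we have $|\psi(w)|\le C(1+n|w|)\rho(n)$. Moreover, as $n\to\infty$, $\psi(w/n)/\rho(n)\to w^{\bar\alpha-1}$ locally uniformly in $w\in\Sigma$.
\end{lemma}

\begin{proof}
The first claim follows from $|\psi(w)|\le C\mean[|\xi_0|\min\{1,|\xi_0w|\}]$ and $\mean[|\xi_0|\min\{1,|\xi_0|/n\}]\le C\rho(n)$. For $\alpha>2$, the second follows by dominated convergence. For $\alpha\le2$, the density of $\xi_0$ is $\alpha m^{-\alpha}(1+s)^{-1-\alpha}$ on $[1/m-1,\infty)$. Hence
\[\psi(w)=\alpha m^{-\alpha}\int_1^\infty\frac{s^{1-\alpha}w}{1+sw}\,ds+O(|w|).\]
If $\alpha<2$, the integral is $\pi w^{\alpha-1}/\sin(\pi(\alpha-1))+O(|w|)$. If $\alpha=2$, it equals $w\log(1+1/w)$, and $\alpha m^{-\alpha}=1/2$.
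\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:a}]
We keep the notation of the proof of Proposition~\ref{p:exp}, and again restrict to $|\lambda|\le\lambda_0$.

\emph{Step 1: inserting one trap at a time.} Order $\Z$ as $0,1,-1,2,-2,\dots$. Let $G^{(z)}$ be the resolvent kernel of the environment that equals $\omega$ at the sites preceding $z$ and equals $1$ elsewhere. It is independent of $\xi_z$. Put $w_z=\lambda G^{(z)}(z,z)$. By \eqref{res} and Lemma~\ref{l:ct}, $w_z\in\Sigma$ and $|w_z|\le C/L$, which is at most $1/2$ if $\lambda_0$ is small.

By \eqref{resid}, changing the depth at $z$ from $1$ to $\omega_z$ changes $G^{(z)}(0,x)$ by
\[-\frac{\lambda\xi_z}{1+\xi_zw_z}\,G^{(z)}(z,0)\,G^{(z)}(z,x).\]
Also, \eqref{resid} and Lemma~\ref{l:ct} show that $\mean|G^{(z)}(0,x)-G(x)|\to0$ as $|z|\to\infty$. Averaging over $\xi_z$ and summing over $z$, we obtain the exact identity
\begin{equation}\label{lind}
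\mean\,\cD_jG(x)-\cD_j\bar G(x)=\lambda\sum_z\mean\Big[\psi(w_z)\,G^{(z)}(z,0)\,\cD_jG^{(z)}(z,\cdot)(x)\Big].
\end{equation}

\emph{Step 2: domination.} Seen from $z$, the environment defining $G^{(z)}$ equals $1$ except on a deterministic interval adjacent to $z$, where it is i.i.d. The corresponding quantity \eqref{delta} is therefore stochastically dominated by $\delta(L)$. Lemma~\ref{l:born}, translated by $z$, gives
\begin{equation}\label{close}
\mean\sup_x\,\big[G^{(z)}(z,\cdot)-\bar G(\cdot-z)\big](x)\le C\,\mean\delta(L).
\end{equation}
Since $[\bar G]\le C$ and $\mean\delta(L)\le\mean\delta(1)<\infty$, the last factor in \eqref{lind} has bounded expected modulus. The other two factors obey the deterministic bounds
\begin{equation}\label{det}
|\psi(w_z)|\le C|\zeta|^{1/2}\rho(n),\qquad|G^{(z)}(z,0)|\le Cne^{-c|z|/n}.
\end{equation}
Hence \eqref{lind} is at most $C|\zeta|^{3/2}\rho(n)$ in modulus, uniformly in $x$.

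\emph{Step 3: the limit.} Fix $\zeta\in\cC$ and let $n\to\infty$. Then $L\asymp n$, and the right-hand side of \eqref{close} tends to zero by Lemma~\ref{l:lil}(i). Thus $nw_z\to K/2$ and $(G^{(z)}(z,0)-\bar G(z))/n\to0$ in probability, uniformly in $z$. By Lemma~\ref{l:psi}, also $\psi(w_z)/\rho(n)\to(K/2)^{\bar\alpha-1}$ in the same sense.

In \eqref{lind}, first replace the last factor by $\cD_j\bar G(x-z)$, using \eqref{close} and \eqref{det}. Then replace the other two factors by bounded convergence, using \eqref{det} to discard the sites with $|z|/n$ large. This shows that, uniformly in $x$, \eqref{lind} equals
\[\rho(n)\Big((K/2)^{\bar\alpha-1}\cD_jB(x)+o(1)\Big),\]
where
\[B(x)=\lambda\sum_z\bar G(z)\bar G(x-z)=\frac{(|x|+\coth q)e^{-q|x|}}{2+\lambda}.\]
Since $nq\to K$, we have, uniformly in $x$,
\[\cD_1B(x)=-\frac y{2K}e^{-K|y|}+o(1),\qquad\cD_2B(x)=\frac12\Big(\frac1K+|y|\Big)e^{-K|y|}+o(1).\]
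By Step~2 and dominated convergence, we may integrate these asymptotics in \eqref{contour}. Adding \eqref{srw}, and noting that $n^{-2}=o(\rho(n))$, proves both expansions. The profiles for $\alpha\ge2$ follow from \eqref{H}.

\emph{Step 4: the rates.} The profiles are bounded and $n^{-1}\le C\rho(n)$, so $\bar D_j(n^2)\le C\rho(n)$. They are also continuous and not identically zero. For $\alpha<2$, this follows from Hankel's formula, which gives $H_{\alpha-2}(0)=2^{\alpha/2-1}/\Gamma(1-\alpha/2)>0$. We deduce the lower bound for $\bar D_2$. When $\alpha\le2$, we have $n^{-1}=o(\rho(n))$, and the lower bound for $\bar D_1$ follows too. When $\alpha>2$, observe that $\mathbb P(X_{mt}\le yn)$ is constant for $y\in[0,1/n)$, so that $\bar D_1(n^2)\ge c/n$.
\end{proof}

\end{document}
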